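# The endemic equilibrium of the diffusive SIS model can be unstable: a disproof of the Allen–Bolker–Lou–Nevai conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allen, Bolker, Lou and Nevai conjectured in 2008 that the unique endemic equilibrium of their SIS reaction–diffusion model is globally attracting. We disprove this on every smooth bounded domain and for every value $\mathcal R_0>1$. For suitable fixed coefficients and all small susceptible diffusivities, the equilibrium is linearly unstable and generic solutions do not converge. The model also admits time-periodic solutions. The proof uses the reduction of a Michaelis–Menten term to an obstacle problem, as in the work of Niethammer, Röger and Velázquez on cell polarization.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a smooth bounded domain, and let $\beta,\gamma$ be smooth positive functions on $\overline\Omega$. The model of [2] is

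$$
S_t=d_S\Delta S-f,\qquad I_t=d_I\Delta I+f,\qquad f=\beta(x)\frac{SI}{S+I}-\gamma(x)I, \tag{1}
$$

with homogeneous Neumann conditions. The population $N=\int_\Omega(S+I)$ is conserved. The basic reproduction number is

$$
\mathcal R_0=\sup_{0\ne\varphi\in H^1(\Omega)}\frac{\int\beta\varphi^2}{\int (d_I|\nabla\varphi|^2+\gamma\varphi^2)}.
$$

Allen, Bolker, Lou and Nevai [2] proved that the disease dies out if $\mathcal R_0<1$. If $\mathcal R_0>1$, they found for each $N$ a unique *endemic equilibrium*, meaning a nonnegative equilibrium with $I\not\equiv0$.

**Conjecture [2].** If $\mathcal R_0>1$, the endemic equilibrium attracts every nonnegative solution with population $N$ and $I(\cdot,0)\not\equiv0$.

The same question arises for their patch model [1].

**Best previous results.** Peng and Liu [3] proved the conjecture when $d_S=d_I$ and when $\beta/\gamma$ is constant. Li and Peng [4] obtained patch analogues. For general coefficients, Peng and Zhao [5] proved boundedness and uniform persistence. The profile of the equilibrium for small diffusivities is studied in [2, 6] and many later papers. I know of no earlier example of instability or of a periodic solution for (1) or for the model of [1]. This account and the references are from memory.

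**Theorem 1.** Let $\Omega$, $d_I>0$, a smooth $\gamma>0$, an integer $k\ge1$ and a number $R>1$ be given. There are a smooth $\beta>0$ with $\mathcal R_0=R$ and a number $d_*>0$ such that the following hold for every $d_S\in(0,d_*)$ and every $N>0$.

* **(a)** The linearization at the endemic equilibrium, restricted to perturbations of zero total mass, has at least $2k$ nonreal eigenvalues with positive real part.
* **(b)** Among positive continuous data with population $N$, the endemic equilibrium is Lyapunov unstable. The data whose solutions converge in $L^1$ as $t\to\infty$, to any limit, form a meagre set in the uniform topology.
* **(c)** Let $M>\max(\beta/\gamma)$. For some $\sigma\in(0,1)$, system (1) with transmission rate $(1-\sigma)\beta+\sigma M\gamma$ has a positive, nonstationary, time-periodic solution with population $N$.

If one only requires $\mathcal R_0>1$, then $\beta$ can be chosen arbitrarily close to $\gamma$ in any $C^r$ norm.

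In particular, the conjecture fails even for constant $\gamma$ and almost constant $\beta$. For the patch model we give an explicit example.

**Theorem 2.** In (1), replace $\Omega$ by the path with vertices $1,\dots,5$, and let $(\Delta z)_j=\sum_{l\sim j}(z_l-z_j)$. Take

$$
d_I=1,\qquad\gamma\equiv2,\qquad \beta=\left(1,\tfrac52,2,\tfrac{815}{408},3\right).
$$

Then $\mathcal R_0>1$. As $d_S\to0$, the linearization at the endemic equilibrium has eigenvalues $d_S(1\pm5i+o(1))$.

**The idea taken from [7].** Niethammer, Röger and Velázquez study a mass-conserving system containing the term $U/(\varepsilon+U)$. This term converges to the Heaviside graph, so steady states converge to solutions of an obstacle problem. (They credit a scalar version to Brauner and Nicolaenko.) In the remark closing their §3.3, they also prescribe a solution of the obstacle problem and read off the coefficient that produces it.

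In (1), the factor $S/(S+I)$ is such a term when $d_S$ is small. The resulting limit profile is the one studied in [2]. We carry the obstacle limit over to the *linearization*, where it yields a characteristic function that is, to leading order, linear in the profile. We then choose the profile so that this function has zeros in the right half-plane. By contrast, the steady states of the cell polarization obstacle problem are globally stable [8].

## 2. The obstacle limit

Rescaling time and $\beta,\gamma$, we assume $d_I=1$ and write $d_S=\varepsilon$. This does not change $\mathcal R_0$. Put

$$
m=\beta-\gamma,\qquad Q_\eta(\psi)=\int_\Omega|\nabla\psi|^2+(\eta-m)\psi^2\quad(\eta\in L^\infty).
$$

Then $\mathcal R_0>1$ exactly when $Q_0$ takes a negative value. We use the ground state identity: if $\varphi>0$ on $\overline\Omega$ solves $-\Delta\varphi=(m-\eta)\varphi$ with Neumann conditions, then

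$$
Q_\eta(\psi)=\int_\Omega\varphi^2|\nabla(\psi/\varphi)|^2\ge0. \tag{2}
$$

Since $f$ is homogeneous of degree one, positive multiples of solutions are solutions. Thus the value of $N$ plays no role.

At an equilibrium, $\varepsilon S+I$ is harmonic with Neumann conditions, hence constant. Normalize this constant to $1$. The endemic equilibrium $(S_\varepsilon,I_\varepsilon)$ is then determined by

$$
-\Delta I_\varepsilon=(m-\beta\theta_\varepsilon)I_\varepsilon,\qquad
\theta_\varepsilon=\frac{I_\varepsilon}{S_\varepsilon+I_\varepsilon}
=\frac{\varepsilon I_\varepsilon}{1-I_\varepsilon+\varepsilon I_\varepsilon}. \tag{3}
$$

This is a logistic equation, since $\theta_\varepsilon$ is a strictly increasing function of $I_\varepsilon\in[0,1]$. The constant $1$ is a strict supersolution. If $\mathcal R_0>1$, small multiples of the principal eigenfunction of $-\Delta-m$ are subsolutions. As in [2], there is therefore a unique nonzero solution, and $0<I_\varepsilon<1$ on $\overline\Omega$.

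**Proposition 3.** Suppose that $I_0\in C^{1,1}(\overline\Omega)$ and $\eta_0\in L^\infty(\Omega)$ solve the obstacle problem

$$
-\Delta I_0=(m-\eta_0)I_0,\quad \partial_\nu I_0=0,\quad 0<I_0\le1,\quad \eta_0\ge0,\quad \eta_0(1-I_0)=0, \tag{4}
$$

with $\eta_0\not\equiv0$. Then $\mathcal R_0>1$. As $\varepsilon\to0$, we have $I_\varepsilon\to I_0$ uniformly and $\beta\theta_\varepsilon\to\eta_0$ weakly-$*$ in $L^\infty$.

*Proof.* We have $Q_0(I_0)=-\int\eta_0<0$, so $\mathcal R_0>1$.

By (3), $I_\varepsilon$ is bounded in $W^{2,p}$ for every $p<\infty$. Along a subsequence, $I_\varepsilon\to J$ in $C^1(\overline\Omega)$ and $\beta\theta_\varepsilon\to\eta\ge0$ weakly-$*$. The limits satisfy $0\le J\le1$ and $-\Delta J=(m-\eta)J$, so $Q_\eta(J)=0$. Since $\theta_\varepsilon(1-I_\varepsilon)\le\varepsilon$, we also have $\eta(1-J)=0$.

By (2), $Q_{\eta_0}\ge0$ and $Q_{\beta\theta_\varepsilon}\ge0$. In the limit, $Q_\eta\ge0$. Hence

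$$
0\le Q_\eta(I_0)+Q_{\eta_0}(J)=\int(\eta-\eta_0)(I_0^2-J^2)
=\int\eta(I_0^2-1)+\int\eta_0(J^2-1).
$$

Both integrals on the right are nonpositive, so both vanish, and $Q_{\eta_0}(J)=0$. By (2), $J=cI_0$. The identity $\int\eta_0(J^2-1)=0$ gives $c=1$, and the equation then gives $\eta=\eta_0$. The limit is independent of the subsequence. ∎

The eigenvalue problem at the endemic equilibrium is

$$
\lambda p=\varepsilon\Delta p-a_\varepsilon p-b_\varepsilon q,\qquad
\lambda q=\Delta q+a_\varepsilon p+b_\varepsilon q, \tag{5}
$$

with Neumann conditions, where

$$
a_\varepsilon=f_S=\beta\theta_\varepsilon^2,\qquad b_\varepsilon=f_I=\beta(1-\theta_\varepsilon)^2-\gamma .
$$

If $\lambda\ne0$, then $\int(p+q)=0$ automatically. With $\lambda=\varepsilon\mu$ and $v=\varepsilon p$, system (5) is equivalent to

$$
(\mu-\Delta+a_\varepsilon/\varepsilon)v=-b_\varepsilon q,\qquad
\Delta(v+q)=\mu(v+\varepsilon q). \tag{6}
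$$

## 3. Choosing the profile

Fix an open ball $D$ with $\overline D\subset\Omega$, and put $G=\Omega\setminus\overline D$. The set $\overline D$ will be the contact set in (4).

Call $U\in C^\infty(\overline G)$ *admissible* if

* $U>0$ on $\overline G\setminus\partial D$;
* $U=|\nabla U|=0$ and $\Delta U>0$ on $\partial D$;
* $\partial_\nu U=0$ on $\partial\Omega$.

Let $d(x)=\operatorname{dist}(x,D)$. We obtain an admissible function $U^0$ by interpolating between $d^2$ near $\partial D$ and a positive constant near $\partial\Omega$. Adding a nonnegative function in $C_c^\infty(G)$ preserves admissibility.

For $\operatorname{Re}\mu>0$ and $g\in L^2(\Omega)$, let $K_0(\mu)g$ be the solution of

$$
(\mu-\Delta)v=g\ \text{ in }G,\qquad v=0\ \text{ on }\partial D,\qquad\partial_\nu v=0\ \text{ on }\partial\Omega,
$$

extended by zero to $D$. It depends only on $g|_G$. The operator $K_0(\mu)$ is compact on $L^2$, holomorphic in $\mu$, and symmetric for the bilinear pairing $\int g_1g_2$. Its norms on $L^2$ and on $L^\infty$ are at most $1/\operatorname{Re}\mu$, because the corresponding heat semigroup is contractive on both spaces.

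The function $h_\mu=1-\mu K_0(\mu)1$ solves

$$
\Delta h_\mu=\mu h_\mu\ \text{ in }G,\qquad h_\mu=1\ \text{ on }\partial D,\qquad \partial_\nu h_\mu=0\ \text{ on }\partial\Omega.
$$

For admissible $U$ we have $-K_0(\mu)\Delta U=U-\mu K_0(\mu)U$. By symmetry,

$$
\Phi_U(\mu):=-\int_G K_0(\mu)\Delta U=\int_G Uh_\mu. \tag{7}
$$

This function is holomorphic in the right half-plane. For real $\mu>0$ it is positive, by the maximum principle. Its zeros are therefore isolated.

**Lemma 4.** For every $k$, there is an admissible $U$ such that $\Phi_U$ has at least $k$ distinct zeros in the open first quadrant.

*Proof.* Let $\zeta=e^{i\pi/8}$ and $\mu_j=(\rho j\zeta)^2$ for $j=1,\dots,k$, with $\rho$ large. These points have argument $\pi/4$.

Let $\chi$ be a smooth cutoff equal to $1$ near $\partial D$ and to $0$ near $\partial\Omega$. Since $|\nabla d|=1$ in $G$,

$$
(\mu_j-\Delta)(\chi e^{-\rho j\zeta d})=O(\rho)\quad\text{uniformly in }G.
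$$

The function $\chi e^{-\rho j\zeta d}$ has the same boundary data as $h_{\mu_j}$. The $L^\infty$ bound for $K_0$ gives

$$
h_{\mu_j}=\chi e^{-\rho j\zeta d}+O(1/\rho). \tag{8}
$$

We claim that, for large $\rho$, no $c\in\mathbb C^k\setminus\{0\}$ satisfies

$$
\operatorname{Re}\sum_jc_jh_{\mu_j}\ge0\quad\text{throughout }G. \tag{9}
$$

Otherwise, take such unit vectors along a sequence $\rho\to\infty$, converging to a unit vector $c$. Evaluate (8) at points with $d=y/\rho$. In the limit,

$$
\operatorname{Re}\sum_jc_je^{-j\zeta y}\ge0\quad\text{for all }y>0.
$$

Let $l$ be the first index with $c_l\ne0$. Multiplying by $e^{ly\operatorname{Re}\zeta}$ gives

$$
\operatorname{Re}\big(c_le^{-ily\operatorname{Im}\zeta}\big)+o(1)\ge0\quad\text{as }y\to\infty.
$$

This is false because $\operatorname{Im}\zeta\neq0$. The claim follows.

Fix such a large $\rho$ and consider the convex cone

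$$
\mathcal C=\Big\{\Big(\int_G\psi h_{\mu_j}\Big)_{j=1}^k:\ 0\le\psi\in C_c^\infty(G)\Big\}\subset\mathbb C^k.
$$

A convex cone in $\mathbb R^{2k}$ other than the whole space lies in a closed half-space through the origin. For $\mathcal C$ this would give (9). Hence $\mathcal C=\mathbb C^k$.

Choose $\psi\ge0$ with $\int\psi h_{\mu_j}=-\int U^0h_{\mu_j}$ for all $j$, and put $U=U^0+\psi$. ∎

## 4. Unstable eigenvalues: proof of Theorem 1(a)

Fix $U$ from Lemma 4. Choose $k$ disjoint closed discs in the open first quadrant, each centred at a zero of $\Phi_U$ and with no zero on its boundary. Let $B$ be their union. All operator norms in this section are on $L^2(\Omega)$.

Write $\langle g\rangle$ for the mean of $g$ over $\Omega$. Using the Neumann Laplacian on $\Omega$, put

$$
\Gamma_zg=(z-\Delta)^{-1}(g-\langle g\rangle),
$$

where the inverse is taken on mean-zero functions. This operator is holomorphic in $z$ near $0$.

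### Step 1. The coefficient on $G$

For small $\delta>0$, set

$$
m=\frac{\delta\Delta U}{1-\delta U}\quad\text{on }\overline G.
$$

For $\mu\in B$, define

$$
T_0(\mu)g=K_0(\mu)\big[m(g+\mu\Gamma_0g)\big],\qquad
E_0(\mu)=-\int_\Omega(1-T_0(\mu))^{-1}K_0(\mu)m.
$$

These expressions involve only $m|_G$. Uniformly on $B$ we have $\|T_0\|=O(\delta)$, and hence $E_0=\delta\Phi_U+O(\delta^2)$ by (7). So for every sufficiently small $\delta$,

$$
|m|<\gamma\ \text{ on }\overline G,\qquad
\|T_0\|\le\tfrac12\ \text{ on }B,\qquad
|E_0-\delta\Phi_U|<\delta|\Phi_U|\ \text{ on }\partial B. \tag{10}
$$

### Step 2. The coefficient on $D$

Extend $m$ smoothly to $\overline\Omega$ so that $m>0$ on $\overline D$, and put $\beta=\gamma+m>0$. Steps 3 and 4 apply to *every* such extension.

To obtain one, extend $U$ and $\Delta U$ to smooth functions $\tilde U$ and $F$ on $\overline\Omega$, with $F>0$ on $\overline D$. This is possible because $\Delta U>0$ on $\partial D$. Then take $m=\delta F/(1-\delta\tilde U)$, with $\delta$ small.

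For every extension, (4) is solved by

$$
I_0=\begin{cases}1-\delta U&\text{on }\overline G,\\ 1&\text{on } D,\end{cases}
\qquad \eta_0=m\mathbf 1_D.
$$

Thus Proposition 3 applies, and $\mathcal R_0>1$.

For the particular extension above, $\beta\to\gamma$ in every $C^r$ norm as $\delta\to0$. This gives the last assertion of Theorem 1.

To obtain $\mathcal R_0=R$, first take $\delta$ so small that $\mathcal R_0\le\max(\beta/\gamma)<R$. Then add to $m$ a multiple of a nonnegative bump function supported in $D$. As the multiple increases, $\mathcal R_0$ varies continuously and tends to infinity, so it takes the value $R$.

From now on, $\delta$ and $\beta$ are fixed.

### Step 3. The contact set becomes a Dirichlet condition

Let $K_\varepsilon(\mu)=(\mu-\Delta+a_\varepsilon/\varepsilon)^{-1}$ on $\Omega$, with Neumann conditions.

**Lemma 5.** As $\varepsilon\to0$, the operators $g\mapsto K_\varepsilon(\mu)(b_\varepsilon g)$ converge in norm to $g\mapsto K_0(\mu)(mg)$, uniformly for $\mu\in B$.

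*Proof.* Take any sequences $\varepsilon_l\to0$, $\mu_l\to\mu$ in $B$, and $g_l\rightharpoonup g$ in $L^2$. By compactness, $K_0(\mu_l)(mg_l)\to K_0(\mu)(mg)$ strongly. It suffices to show that a subsequence of

$$
v_l=K_{\varepsilon_l}(\mu_l)(b_{\varepsilon_l}g_l)
$$

has the same strong limit.

The functions $b_\varepsilon$ are uniformly bounded. Testing the equation for $v_l$ with its complex conjugate gives

$$
\int|\nabla v_l|^2+\operatorname{Re}\mu_l\int|v_l|^2+\frac1{\varepsilon_l}\int\beta\theta_{\varepsilon_l}^2|v_l|^2\le C\|v_l\|_2.
$$

Hence a subsequence converges to some $v$, weakly in $H^1$ and strongly in $L^2$. By Cauchy–Schwarz, the same estimate gives $\int\beta\theta_{\varepsilon_l}|v_l|\le C\sqrt{\varepsilon_l}$. Proposition 3 now yields $\int_Dm|v|=0$. So $v=0$ on $D$.

Let $\varphi\in C^\infty(\overline\Omega)$ vanish near $\overline D$. By Proposition 3, $1-I_\varepsilon$ is bounded away from zero on its support for small $\varepsilon$. There $\theta_\varepsilon=O(\varepsilon)$, so $a_\varepsilon/\varepsilon\to0$ and $b_\varepsilon\to m$ uniformly. Therefore

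$$
\int\nabla v\cdot\nabla\varphi+\mu\int v\varphi=\int mg\varphi.
$$

Such $\varphi$ are dense among the $H^1$ functions vanishing on $D$. Thus $v=K_0(\mu)(mg)$. ∎

### Step 4. Eigenvalues for $\varepsilon>0$

Define

$$
T_\varepsilon(\mu)g=K_\varepsilon(\mu)\big[b_\varepsilon\big(g+\mu(1-\varepsilon)\Gamma_{\varepsilon\mu}g\big)\big].
$$

By Lemma 5, $T_\varepsilon\to T_0$ in norm, uniformly on $B$. For small $\varepsilon$, the functions

$$
v_\varepsilon(\mu)=-(1-T_\varepsilon(\mu))^{-1}K_\varepsilon(\mu)b_\varepsilon,\qquad
E_\varepsilon(\mu)=\int_\Omega\big(\varepsilon+(1-\varepsilon)v_\varepsilon(\mu)\big)
$$

are therefore holomorphic near $B$, and $E_\varepsilon\to E_0$ uniformly on $B$. By (10) and Rouché's theorem, $E_\varepsilon$ has a zero in each of the $k$ discs, for every sufficiently small $\varepsilon$.

At such a zero $\mu$, put

$$
v=v_\varepsilon(\mu),\qquad w=1-\mu(1-\varepsilon)\Gamma_{\varepsilon\mu}v,\qquad q=w-v.
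$$

The identity $v=T_\varepsilon v-K_\varepsilon b_\varepsilon$ says that $v=-K_\varepsilon(b_\varepsilon q)$. This is the first equation of (6). Since $E_\varepsilon(\mu)=0$,

$$
(\varepsilon\mu-\Delta)w=-\mu(1-\varepsilon)v+\mu\big(\varepsilon+(1-\varepsilon)\langle v\rangle\big)=-\mu(1-\varepsilon)v.
$$

This is the second equation of (6). The solution is nonzero because $\langle w\rangle=1$, and it is smooth by elliptic regularity.

Thus $\varepsilon\mu$ is an eigenvalue of (5). These $k$ eigenvalues and their conjugates prove (a). ∎

## 5. Generic nonconvergence: proof of Theorem 1(b)

We follow a standard argument from the geometric theory of parabolic equations; compare [9].

Let $X=C(\overline\Omega)^2$, let $X_0$ be its subspace of zero total mass, and let $\mathcal P$ be the set of strictly positive pairs with population $N$. Then $\mathcal P$ is open in a translate of $X_0$, so it is a Baire space.

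The function $f$, extended by zero at the origin, is Lipschitz on the closed quadrant. Nonnegative solutions are therefore global, and the maximum principle shows that $\mathcal P$ is forward invariant. The time-one map $\Psi:\mathcal P\to\mathcal P$ is $C^1$. Let $e\in\mathcal P$ be the endemic equilibrium and $L$ the linearization at $e$, acting on $X_0$.

**A convergent solution converges to $e$.** We have $f\le\beta I$ and $-f\le\gamma I$. Mass conservation and the $L^1$–$L^\infty$ heat estimate thus bound first $I$ and then $S$, uniformly in time. Orbits are therefore precompact in $X$, and convergence in $L^1$ implies uniform convergence.

The limit is an equilibrium, so it is $e$ or $(N/|\Omega|,0)$. Let $\varphi>0$ be the principal eigenfunction of $\Delta+m$. Its eigenvalue $\kappa$ is positive because $\mathcal R_0>1$. Convergence to $(N/|\Omega|,0)$ would give

$$
\frac d{dt}\int I\varphi=\int\Big(\kappa-\frac{\beta I}{S+I}\Big)I\varphi>0
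$$

for large $t$, contradicting $I\to0$.

**Orbits that stay near $e$.** Split $X_0=X_u\oplus X_c$ according to the spectrum of $L$ in $\operatorname{Re}\lambda>0$ and in $\operatorname{Re}\lambda\le0$. By (a), $X_u\ne0$. The operator $D\Psi(e)=\exp L$ is compact. So there are $\alpha>0$ and an equivalent norm $\|z\|=\max(\|z_u\|,\|z_c\|)$ with

$$
\|D\Psi(e)z_u\|\ge(1+4\alpha)\|z_u\|,\qquad \|D\Psi(e)z_c\|\le(1+\alpha)\|z_c\|.
$$

Choose a closed ball $\mathcal B\subset\mathcal P$ about $e$ on which $\|D\Psi-D\Psi(e)\|\le\alpha$. Let $W$ be the closed set of points of $\mathcal B$ whose forward iterates all lie in $\mathcal B$.

Suppose $x,y\in\mathcal B$ and $z=x-y$ satisfies $\|z_u\|>\|z_c\|$. Then $z'=\Psi x-\Psi y$ satisfies

$$
\|z'_u\|\ge(1+3\alpha)\|z_u\|>(1+2\alpha)\|z_u\|\ge\|z_c'\|.
$$

By iteration, the two orbits cannot both stay in $\mathcal B$. Hence

$$
W-W\subset\mathcal K:=\{z:\|z_u\|\le\|z_c\|\}. \tag{11}
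$$

In particular, the orbit of $e+z$ leaves $\mathcal B$ for every small nonzero $z\in X_u$. So $e$ is Lyapunov unstable.

**Each derivative $D\Psi^j(x)$, $j\geq 1$, has dense range.** Let $V(t,s)$ be the evolution operator of the system linearized along the orbit of $x$. We use backward uniqueness [10]: if $A$ is self-adjoint and nonpositive and the operators $C(t)$ are uniformly bounded, then a solution of $z'=Az+C(t)z$ that vanishes at some time vanishes at all earlier times.

Applied to the adjoint system, this shows that $V(t,0)X$ is dense in $(L^2)^2$. For $0<\tau<j$, the map $V(j,j-\tau):(L^2)^2\to X$ is bounded. So the closure of $V(j,0)X$ in $X$ contains $V(j,j-\tau)y$ for every $y\in X$. Letting $\tau\to0$ shows that $V(j,0)X$ is dense in $X$. Since $V$ preserves total mass, $V(j,0)X_0$ is dense in $X_0$.

**Conclusion.** Suppose the closed subset $\Psi^{-j}(W)$ of $\mathcal P$ had an interior point $x$. By (11), the range of $D\Psi^j(x)$ would lie in the closed set $\mathcal K\ne X_0$, contradicting density. So each $\Psi^{-j}(W)$ is nowhere dense. Every datum whose solution converges lies in $\bigcup_{j\ge1}\Psi^{-j}(W)$, which is meagre. ∎

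## 6. Periodic solutions: proof of Theorem 1(c)

We use the following form of the Hopf theorem, which requires neither simple eigenvalues nor nonresonance.

**Hopf theorem** (Chow, Mallet-Paret and Yorke [11]; see also Ize [12]). *Let $x'=F(x,\sigma)$ be a sufficiently smooth finite-dimensional system with $F(0,\sigma)=0$. Suppose that $D_xF(0,\sigma)$ is invertible at $\sigma_*$ and has no imaginary eigenvalue for nearby $\sigma\ne\sigma_*$. Suppose that its number of eigenvalues with positive real part, counted with multiplicity, differs on the two sides of $\sigma_*$. Then nonstationary periodic orbits accumulate at $(0,\sigma_*)$.*

By the centre manifold theorem with parameters [9, 13], the same statement holds for $z'=Az+F(z,\sigma)$ in a Banach space, provided $A$ generates an analytic semigroup, $A$ has compact resolvent, and $F$ is smooth. This covers (1) on $X_0$, near a smooth branch of positive equilibria.

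Fix $\varepsilon$ as in (a), and put $\beta_\sigma=(1-\sigma)\beta+\sigma M\gamma$. For $\sigma\in[0,1]$ we have $\beta_\sigma\ge\beta$. Hence $\beta_\sigma>0$ and $\mathcal R_0>1$ on an open interval $\Sigma\supset[0,1]$. Let $e_\sigma\in\mathcal P$ be the endemic equilibrium, and let $L_\sigma$ be its linearization on $X_0$, with coefficients $a,b$ as in (5).

**Zero is never an eigenvalue.** Write $e_\sigma=(S,I)$. By homogeneity $aS+bI=f$, so $(S,I)$ solves (5) with $\lambda=0$.

Let $(p,q)\in\ker L_\sigma$. Then $\varepsilon p+q$ is constant. Choose $c$ so that $(\tilde p,\tilde q)=(p,q)-c(S,I)$ satisfies $\varepsilon\tilde p+\tilde q=0$. Then

$$
(-\Delta-f/I)\tilde q+a\,(S/I+1/\varepsilon)\,\tilde q=0.
$$

The operator $-\Delta-f/I$ is nonnegative by (2), and $a>0$. Hence $\tilde q=0$ and $(p,q)=c(S,I)$. Zero total mass forces $c=0$.

By the implicit function theorem, $e_\sigma$ and $L_\sigma$ depend analytically on $\sigma$.

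**The equilibrium is linearly stable at $\sigma=1$.** Here $e_1$ is constant and $b=-ra$, where $r=1/(M-1)>0$. Testing (5) with $(\bar p,r\bar q)$ gives

$$
\lambda\int(|p|^2+r|q|^2)=-\int\big(\varepsilon|\nabla p|^2+r|\nabla q|^2+a|p-rq|^2\big).
$$

Since zero is excluded, all eigenvalues of $L_1$ are negative.

**Imaginary eigenvalues occur only at isolated parameters.** On $(L^2)^2$, the operator in (5) is a bounded perturbation of a nonpositive self-adjoint operator. After shrinking $\Sigma$, all eigenvalues therefore satisfy $\operatorname{Re}\lambda\le C$ and $|\operatorname{Im}\lambda|\le C$. Define

$$
Z=\{\sigma\in\Sigma:\ \lambda+\lambda'=0\text{ for some eigenvalues }\lambda,\lambda'\text{ of }L_\sigma\}.
$$

Any such pair lies in the square $|\operatorname{Re}\lambda|,|\operatorname{Im}\lambda|\le C$.

Given $\sigma_0$, enclose this square in a contour that avoids the spectrum of $L_{\sigma_0}$. For $\sigma$ near $\sigma_0$, the Riesz projection shows that the enclosed eigenvalues $\lambda_j$ are those of a finite matrix depending analytically on $\sigma$. The symmetric expression $\prod_{j,l}(\lambda_j+\lambda_l)$ is then analytic in $\sigma$, and near $\sigma_0$ it vanishes exactly on $Z$.

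It follows that the accumulation points of $Z$ in $\Sigma$ form an open and closed subset of $\Sigma$ contained in $Z$. Since $1\notin Z$, this subset is empty. So $Z\cap[0,1]$ is finite. Because $L_\sigma$ is real, it has no imaginary eigenvalue when $\sigma\notin Z$.

**Conclusion.** The number of eigenvalues with positive real part is locally constant off $Z$. By (a) it is positive for $\sigma$ near $0$, and it is zero for $\sigma$ near $1$. It therefore changes across some $\sigma_*\in Z\cap(0,1)$.

The Hopf theorem gives nonstationary periodic solutions with population $N$, for parameters near $\sigma_*$. They are uniformly close to $e_{\sigma_*}$, hence positive. This completes the proof of Theorem 1. ∎

## 7. Five patches: proof of Theorem 2

Section 2 applies to a connected graph, with sums in place of integrals. The right side of (2) becomes the sum over edges $\{j,l\}$ of $\varphi_j\varphi_l(\psi_j/\varphi_j-\psi_l/\varphi_l)^2$.

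Here $m=(-1,\tfrac12,0,-\tfrac1{408},1)$. Direct substitution shows that (4) is solved by

$$
I_0=\tfrac1{409}(204,408,408,408,409),\qquad \eta_0=\left(0,0,0,0,\tfrac{408}{409}\right).
$$

Put $u=1-I_0=\frac1{409}(205,1,1,1,0)$. By Proposition 3, $\mathcal R_0>1$, and as $\varepsilon\to0$:

* at vertices $1,\dots,4$, we have $a_\varepsilon/\varepsilon\to0$ and $b_\varepsilon\to m$;
* at vertex $5$, $a_\varepsilon$ has a positive limit.

Multiply the first equation of (6) at vertex $5$ by $\varepsilon$. The resulting $10\times10$ system converges, locally uniformly in $\mu$, to

$$
\big((\mu-\Delta)v\big)_j=-m_jq_j\quad(j\le4),\qquad v_5=0,\qquad (\mu-\Delta)v=\Delta q. \tag{12}
$$

Let $\operatorname{Re}\mu>0$. Given the last equation, the first four are equivalent to $(\Delta q+mq)_j=0$ for $j\le4$. This recurrence determines $q$ from $q_1$, so its solutions are $q=cI_0$. The last equation then gives

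$$
v=c\big(u-\mu(\mu-\Delta)^{-1}u\big).
$$

Since $u_5=0$, system (12) has a nonzero solution exactly when $\big((\mu-\Delta)^{-1}u\big)_5=0$.

Let $\phi$ solve $((\mu-\Delta)\phi)_j=0$ for $j\le4$, with $\phi_1=1$. Then

$$
\phi_2=1+\mu,\qquad\phi_3=1+3\mu+\mu^2,\qquad\phi_4=1+6\mu+5\mu^2+\mu^3.
$$

Since $\mu-\Delta$ is invertible, $(\mu-\Delta)\phi$ is a nonzero multiple of the fifth unit vector. By the symmetry of $\Delta$, the condition above is equivalent to $\sum_ju_j\phi_j=0$. Finally,

$$
409\sum_ju_j\phi_j=\mu^3+6\mu^2+10\mu+208=(\mu+8)(\mu^2-2\mu+26).
$$

So in the right half-plane the determinant of (12) vanishes exactly at $1\pm5i$. By Hurwitz's theorem, the determinant of (6) has zeros $\mu_\varepsilon^\pm\to1\pm5i$. The numbers $\varepsilon\mu^\pm_\varepsilon$ are the required eigenvalues. ∎

**Scope.** Theorems 1 and 2 settle the global stability question negatively for both models. They do not decide whether the periodic solutions are stable, or whether instability can also occur when $d_S>d_I$.
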